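\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Flags of flats and $g$-elements of matroid complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swartz proved that in characteristic zero a generic Artinian reduction of the face ring of a matroid without coloops has a $g$-element, a one-form satisfying the injective part of the hard Lefschetz theorem. We give a short, elementary proof. The ideal of the reduction is an intersection of complete intersection ideals, one for each flag of flats of the dual matroid. Each of these specializes to a monomial ideal, for which the required injectivity follows from one application of the Leibniz rule.
\end{abstract}

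\maketitle

\section{Introduction}

The numbers of independent sets of each size in a matroid are subject to many constraints. Several of them are best expressed through the $h$-vector $(h_0,\dots,h_r)$ of the independence complex $\Delta$. Stanley \cite{St1} identified this vector with the Hilbert function of the face ring of $\Delta$ modulo a linear system of parameters $\Theta$. For matroids without coloops, Chari \cite{Ch} showed that $h_{i-1}\le h_i\le h_{r-i}$ when $i\le r/2$. Swartz \cite{Sw1} explained these inequalities, and found further ones, by proving that for generic $\Theta$ the quotient ring has a $g$-element (Definition \ref{g element}). Hausel and Sturmfels \cite{HS} had obtained $g$-elements for matroids representable over the rationals. Our purpose is to give a simpler proof of Swartz's theorem, which is Theorem \ref{main} below.

The original proof deletes and contracts whole series classes, and its induction hypothesis involves an auxiliary direct sum of circuits. It identifies the terms of an exact sequence by a dimension count and starts from the hard Lefschetz theorem. Hausel \cite{Ha} gave a second proof, by induction along Chari's PS-ear decomposition, and Swartz \cite{Sw2} extended it to convex ear decompositions using canonical modules. Both again start from the hard Lefschetz theorem. Adiprasito, Papadakis and Petrotou \cite{APP} treat all doubly Cohen--Macaulay complexes as an application of their Lefschetz theorem for cycles.

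The proof given here has two independent steps. Proposition \ref{intersection} embeds the quotient ring, for every $\Theta$, in a product of complete intersections. This statement involves neither a $g$-element nor a generic choice, and it holds whether or not there are coloops. It can therefore be proved by removing one arbitrary element at a time. Lemma \ref{leibniz} then handles monomial complete intersections by a direct calculation. No series classes, ear decompositions or Lefschetz theorems are used. Beyond linear algebra and the basic properties of matroids, we need only the fact that a homogeneous system of parameters of a polynomial ring is a regular sequence.

The plan of embedding the ring in a product of rings with the Lefschetz property is due to Hausel and Sturmfels \cite[Theorem 7.4]{HS}, whose factors are cohomology rings of toric varieties attached to a rational representation. Hausel \cite{Ha} used the same plan for pure $O$-sequences. Other sources are credited where they are used.

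We follow \cite{O} for matroid theory, writing $M-e$ for deletion. Throughout, $M$ is a matroid of rank $r$ on a set $E$ with $n$ elements, and $N$ is its dual, of rank $d=n-r$.

\section{Complexes}

The faces of the {\it independence complex} $\Delta(M)$ are the independent sets of $M$. If $f_i$ of them have cardinality $i$, then the {\it $h$-vector} of $\Delta(M)$ is determined by
$$\sum_{i=0}^r h_i t^{r-i}=\sum_{i=0}^r f_i (t-1)^{r-i}.$$
A set $X$ is dependent in $M$ exactly when $E-X$ does not span $N$. The coloops of $M$ are the loops of $N$.

A {\it flag} of $N$ is a chain $F=(F_0\subset F_1\subset\dots\subset F_d=E)$ in which $F_j$ is a flat of rank $j$. Its {\it blocks} are the sets $P_j=F_j-F_{j-1}$, $1\le j\le d$. They partition the non-loops of $N$. A {\it transversal} of $F$ is a set consisting of one element from each block. Since an element of $P_j$ lies outside the closure of $P_1\cup\dots\cup P_{j-1}$, every transversal is a basis of $N$.

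Suppose that $M$ has no coloops, so that the blocks partition $E$. Let $M_F$ be the matroid on $E$ which is the direct sum of circuits on $P_1,\dots,P_d$. Its bases are the complements of the transversals. Thus $M_F$ has rank $r$, it has no coloops, and each of its bases is a basis of $M$. The complex $\Delta(M_F)$ is a join of boundaries of simplices, a PS-sphere in the language of \cite{Ch}.

\section{Face rings} \label{face rings}

Let $k$ be a field and $R=k[x_e:e\in E]$. The {\it face ring} of $\Delta(M)$ is $R/I_{\Delta(M)}$, where $I_{\Delta(M)}$ is generated by the products $\prod_{e\in X}x_e$ over the dependent sets $X$. A sequence $\Theta$ of $r$ one-forms is a {\it linear system of parameters} (l.s.o.p.) for $M$ if, in its $r\times n$ matrix of coefficients, the minor indexed by each basis of $M$ is non-zero. In that case we put
$$R(\Delta(M),\Theta)=R/(I_{\Delta(M)}+\langle\Theta\rangle).$$

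It is convenient to divide by $\Theta$ first. The ring $S=R/\langle\Theta\rangle$ is a polynomial ring in $d$ variables. Let $\ell_e$ be the image of $x_e$ in $S$. If $B$ is a basis of $N$, then the equations $\Theta=0$ can be solved for the variables indexed by $E-B$. So the forms $\ell_e$ have the following property.

\begin{defn}
Let $S$ be a polynomial ring in $d$ variables over $k$. One-forms $\ell_e\in S_1$, $e\in E$, are {\it admissible} for $N$ if every basis of $N$ indexes a basis of $S_1$. Given such forms, write $\ell_X=\prod_{e\in X}\ell_e$ and set
$$I(N)=\langle \ell_X: E-X \text{ does not span } N\rangle,\qquad I(F)=\langle\ell_{P_1},\dots,\ell_{P_d}\rangle,$$
where $F$ is a flag of $N$ with blocks $P_1,\dots,P_d$.
\end{defn}

In this notation $R(\Delta(M),\Theta)=S/I(N)$. At a common zero of $\ell_{P_1},\dots,\ell_{P_d}$ over the algebraic closure of $k$, the forms indexed by some transversal all vanish. Hence the only common zero is the origin. It follows that $\ell_{P_1},\dots,\ell_{P_d}$ is a regular sequence in any order \cite[Section 2.1]{BH}. In particular, the Hilbert series of $S/I(F)$ is $\prod_j(1+t+\dots+t^{|P_j|-1})$.

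Let $e$ be a non-loop of $N$ and let $\bar S=S/\langle\ell_e\rangle$. The images of the other forms in $\bar S$ are admissible for $N/e$. A set $Y$ containing $e$ spans $N$ if and only if $Y-e$ spans $N/e$, so
\begin{equation}\label{contract}
\text{the image of } I(N) \text{ in } \bar S \text{ is } I(N/e).
\end{equation}
If $e$ is a coloop of $N$, then $\ell_e\in I(N)$. If it is not, then the other forms are admissible for $N-e$, and a subset of $E-e$ spans $N-e$ if and only if it spans $N$. In that case
\begin{equation}\label{delete}
\ell_e\, I(N-e)\subseteq I(N).
\end{equation}

\begin{prop}\label{intersection}
For any matroid $N$ and any admissible forms, $I(N)=\bigcap_F I(F)$, where $F$ runs over the flags of $N$.
\end{prop}

\begin{proof}
If $X$ contains no block of $F$, then $E-X$ contains a transversal and so spans $N$. This shows that $I(N)\subseteq I(F)$.

Now let $f\notin I(N)$. We find a flag $F$ with $f\notin I(F)$ by induction on $|E|$. If $d=0$, then there is one flag and its ideal is zero. Otherwise let $e$ be any non-loop of $N$.

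Suppose first that $f\notin I(N)+\langle\ell_e\rangle$. By (\ref{contract}) and induction, there is a flag $F'$ of $N/e$ such that the image of $f$ in $\bar S$ is not in $I(F')$. Add $e$ to each flat of $F'$ and put the set of loops of $N$ at the bottom. The result is a flag $F$ of $N$ whose first block contains $e$ and whose other blocks are those of $F'$. The image of $I(F)$ in $\bar S$ is $I(F')$, so $f\notin I(F)$.

Suppose instead that $f\equiv\ell_e g$ modulo $I(N)$. Then $\ell_e g\notin I(N)$, so $e$ is not a coloop, and $g\notin I(N-e)$ by (\ref{delete}). By induction, $g\notin I(F')$ for some flag $F'$ of $N-e$. The closures in $N$ of the flats of $F'$ form a flag $F$ of $N$. Its blocks are those of $F'$, with $e$ added to one of them. So, after reordering the generators,
$$I(F')=\langle p_1,p_2,\dots,p_d\rangle,\qquad I(F)=\langle\ell_e p_1,p_2,\dots,p_d\rangle.$$
Since $\ell_e p_1$ is a non-zero-divisor modulo $\langle p_2,\dots,p_d\rangle$, so is $\ell_e$. Therefore, for every $u\in S$,
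\begin{equation}\label{colon}
\ell_e u\in I(F)\quad\Longrightarrow\quad u\in I(F').
\end{equation}
Thus $\ell_e g\notin I(F)$. As $I(N)\subseteq I(F)$, we conclude that $f\notin I(F)$.
\end{proof}

For example, if $N=U_{2,3}$, then the proposition says that
$$\langle\ell_1\ell_2,\ell_1\ell_3,\ell_2\ell_3\rangle=\langle\ell_1,\ell_2\ell_3\rangle\cap\langle\ell_2,\ell_1\ell_3\rangle\cap\langle\ell_3,\ell_1\ell_2\rangle.$$
The proposition is closely related to Stanley's theorem that these rings are level \cite{St} and to Bj\"orner's basis for the homology of a matroid complex \cite{Bj}. When the $\ell_e$ represent $N$ over the reals, the inverse system of $I(N)$ is the Dahmen--Micchelli space, for which Lenz \cite{Le} constructed a basis that is also built from flags.

The next statement is well known. We include a proof because it follows at once from the proposition.

\begin{cor}\label{hilbert}
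The Hilbert function of $R(\Delta(M),\Theta)$ does not depend on the l.s.o.p.\ $\Theta$. If $M$ has no coloops, then the last non-zero degree of this ring is $r$.
\end{cor}

\begin{proof}
We show by induction on $|E|$ that the Hilbert function of $S/I(N)$ is the same for all admissible forms. If every element is a loop or a coloop, then $S/I(N)=k$. Otherwise let $e$ be neither. Since (\ref{colon}) holds for every flag $F'$ of $N-e$, the proposition shows that $\ell_e u\in I(N)$ implies $u\in I(N-e)$. Hence
$$0\to S/I(N-e)\xrightarrow{\ \ell_e\ } S/I(N)\to\bar S/I(N/e)\to 0$$
is exact, which completes the induction.

If $M$ has no coloops, then each $S/I(F)$ ends in degree $\sum_j(|P_j|-1)=r$. The ring $S/I(N)$ maps onto each of these rings and embeds in their product.
\end{proof}

The remaining two results of this section are needed only for the numerical consequences in Theorem \ref{combinatorics}. For $i,a\ge1$, expand $a=\binom{a_i}{i}+\dots+\binom{a_l}{l}$ with $a_i>\dots>a_l\ge l\ge1$, and set $a^{\langle i\rangle}=\binom{a_i+1}{i+1}+\dots+\binom{a_l+1}{l+1}$. Also set $0^{\langle i\rangle}=0$.

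\begin{thm}[Stanley \cite{St1}]\label{stanley}
For every l.s.o.p.\ $\Theta$, $\dim_k R(\Delta(M),\Theta)_i=h_i$.
\end{thm}

\begin{thm}[Macaulay; see {\cite[Theorem II.2.2]{St}}]\label{macaulay}
If $Q$ is a quotient of $R$ by a homogeneous ideal, then $\dim_k Q_{i+1}\le(\dim_k Q_i)^{\langle i\rangle}$ for all $i\ge1$.
\end{thm}

\section{The ring $R(\Delta(M),\Theta)$}

From now on $k$ has characteristic zero.

\begin{defn}[\cite{Sw1}]\label{g element}
Let $A$ be a finite-dimensional graded quotient of a polynomial ring, with last non-zero degree $r$. A one-form $\omega$ is a {\it $g$-element} for $A$ if $\omega^{r-2i}:A_i\to A_{r-i}$ is injective whenever $0\le i\le r/2$.
\end{defn}

The following lemma is a theorem of Stanley \cite{St2} and Watanabe \cite{Wa}. The idea of proving it by differentiation comes from Reid, Roberts and Roitman \cite{RRR}. By dividing by the power of $\omega$ before differentiating, we avoid any induction.

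\begin{lem}\label{leibniz}
Let $a_1,\dots,a_d$ be positive integers and $J=\langle y_1^{a_1},\dots,y_d^{a_d}\rangle$. Then $\omega=y_1+\dots+y_d$ is a $g$-element for $k[y_1,\dots,y_d]/J$.
\end{lem}

\begin{proof}
The last non-zero degree is $r=\sum_j(a_j-1)$. Let $f$ be a form of degree $i\le r/2$, put $m=r-2i$, and suppose that $g=\omega^m f\in J$ but $f\notin J$. Then $f$ contains a monomial $y^\alpha$ with $\alpha_j<a_j$ for all $j$, and $c=\partial^\alpha f$ is a non-zero constant. Let
$$J'=\langle y_1^{a_1-\alpha_1},\dots,y_d^{a_d-\alpha_d}\rangle.$$
Differentiating $g$ term by term shows that $\partial^\beta g\in J'$ whenever $\beta\le\alpha$ coordinatewise. Apply the Leibniz rule to $f=\omega^{-m}g$ in the field of rational functions, and multiply by $\omega^{m+i}=\omega^{r-i}$. This gives integers $c_\beta$ such that
$$c\,\omega^{r-i}=\omega^{m+i}\,\partial^\alpha(\omega^{-m}g)=\sum_{\beta\le\alpha}c_\beta\,\omega^{|\beta|}\,\partial^\beta g\ \in\ J'.$$
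But every monomial of degree $r-i$ has a non-zero coefficient in $\omega^{r-i}$. One of these is $\prod_j y_j^{a_j-\alpha_j-1}$, which is not in the monomial ideal $J'$. This is a contradiction.
\end{proof}

By listing coefficients, we regard a sequence $\Theta$ of $r$ one-forms in $R$ together with a further one-form $\omega$ as a point of $k^{n\times(r+1)}$. Let $U(M)$ consist of the points $(\Theta,\omega)$ for which $\Theta$ is a l.s.o.p.\ for $M$ and $\omega$ is a $g$-element for $R(\Delta(M),\Theta)$.

\begin{thm}[{Swartz \cite[Theorem 4.2]{Sw1}}]\label{main}
If $M$ has no coloops and $k$ has characteristic zero, then $U(M)$ is a non-empty Zariski open subset of $k^{n\times(r+1)}$.
\end{thm}

\begin{proof}
The pairs in which $\Theta$ is a l.s.o.p.\ for $M$ form a non-empty open set $L$. By Corollary \ref{hilbert}, on $L$ the ring $A=R(\Delta(M),\Theta)$ ends in degree $r$ and the numbers $\dim A_i$ are constant. The map $\omega^{r-2i}:A_i\to A_{r-i}$ is injective if and only if its cokernel has dimension at most $\dim A_{r-i}-\dim A_i$. This cokernel is the degree $r-i$ part of $R/(I_{\Delta(M)}+\langle\Theta,\omega^{r-2i}\rangle)$. So injectivity amounts to a lower bound on the rank of a matrix whose entries are polynomials in $(\Theta,\omega)$. Hence $U(M)$ is open. For the same reason, $U(M_F)$ is open for every flag $F$ of $N$.

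Each $U(M_F)$ is non-empty. To see this, choose an element $e_j$ in each block $P_j$, and let $\Theta$ consist of the $r$ forms $x_e-x_{e_j}$ with $e\in P_j-e_j$. A solution of $\Theta=0$ is constant on each block, so it is zero if it vanishes on a transversal. Thus $\Theta$ is a l.s.o.p.\ for $M_F$. The quotient ring is $k[y_1,\dots,y_d]/\langle y_1^{|P_1|},\dots,y_d^{|P_d|}\rangle$, with $y_j$ the image of $x_{e_j}$, and Lemma \ref{leibniz} provides a $g$-element.

Since $k$ is infinite and there are finitely many flags, there is a point $(\Theta,\omega)$ in $L\cap\bigcap_F U(M_F)$. With $S=R/\langle\Theta\rangle$ we have $R(\Delta(M_F),\Theta)=S/I(F)$. Let $i\le r/2$ and let $f\in S_i$ satisfy $\omega^{r-2i}f\in I(N)$. For every flag $F$ this product lies in $I(F)$, and so $f\in I(F)$. By Proposition \ref{intersection}, $f\in I(N)$. Therefore $(\Theta,\omega)\in U(M)$.
\end{proof}

The inequalities of Chari and Swartz now follow as in \cite{Sw1}.

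\begin{thm}\label{combinatorics}
Suppose that $M$ has no coloops, and set $g_i=h_i-h_{i-1}$.
\begin{enumerate}
\item $h_i\le h_{i+1}$ for $0\le i<r/2$.
\item $h_i\le h_{r-i}$ for $0\le i\le r/2$.
\item $g_{i+1}\le g_i^{\langle i\rangle}$ for $1\le i<r/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $(\Theta,\omega)\in U(M)$ and let $A=R(\Delta(M),\Theta)$, so that $\dim A_i=h_i$ by Theorem \ref{stanley}. Injectivity of $\omega^{r-2i}$ on $A_i$ gives (2). For $i<r/2$ it also shows that $\omega$ is injective on $A_i$. This gives (1), and shows that $g_{i+1}=\dim(A/\langle\omega\rangle)_{i+1}$. Theorem \ref{macaulay}, applied to $A/\langle\omega\rangle$, gives (3).
\end{proof}

Once $k$ is infinite, its characteristic matters only in showing that $U(M_F)$ is non-empty. For that step one could instead quote Murai's theorem \cite{Mu} that strongly edge decomposable complexes have the strong Lefschetz property over every infinite field. The complexes $\Delta(M_F)$ belong to this class: an edge joining two factors satisfies the link condition, and both its link and its contraction are smaller joins of boundaries of simplices. With this substitution, Theorem \ref{main} holds over every infinite field.

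\end{document}
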